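\documentclass[]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}

\title{A short proof of the splitting theorem for hyperbolic groups with logarithmic separation profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lazarovich and Le Coz proved that a hyperbolic group whose separation profile is at most logarithmic is Fuchsian or splits over a finite or virtually cyclic subgroup.
We give a short proof, which consists in cutting a ball with long geodesic tails attached and applying the pigeonhole principle once.
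With one more lemma, the same construction recovers the polynomial lower bound of Hume--Mackay and Bensaid--Genevois--Tessera.
\end{abstract}

\section{Introduction}

The separation profile, due to Benjamini--Schramm--Tim\'ar~\cite{BST}, records how many vertices are needed to break up the finite subgraphs of an infinite graph.

\begin{definition}[\cite{BST}]
A set $C$ of vertices of a finite graph $\Gamma$ \textbf{cuts} $\Gamma$ if no component of $\Gamma-C$ has more than $\frac12|V\Gamma|$ vertices.
Write $\cut\Gamma$ for the least size of such a set.
The \textbf{separation profile} of a graph $G$ of bounded degree is
\[\sep_G(n)=\max\{\cut\Gamma \mid \Gamma\subset G,\ |V\Gamma|\le n\}.\]
\end{definition}

We write $g\preceq h$ when $g(n)\le Dh(Dn)+D$ for some constant $D$ and all $n\ge D$.
Up to the resulting equivalence, all Cayley graphs of a finitely generated group have the same profile.

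The profile of a group is bounded exactly when the group is virtually free~\cite{HM20}, and that of a hyperbolic surface group is logarithmic~\cite{BST}.
Our purpose is to give a simple proof of the following result, the main theorem of~\cite{LL}.

\begin{theoremA}[Lazarovich--Le Coz \cite{LL}]\label{thm: main}
A hyperbolic group $G$ satisfying $\sep_G(n)\preceq\log(n)$ is Fuchsian, or admits a splitting over a finite or virtually cyclic subgroup.
\end{theoremA}

Here a group is Fuchsian if it acts properly by isometries on $\mathbb H^2$, possibly with finite kernel.
This covers finite groups trivially. An infinite group which does not split will be seen to act cocompactly.

The proof occupies Section~\ref{section: A} and goes as follows.
To a ball of radius about $2R$ we attach $R^2$ disjoint geodesic tails, each with as many vertices as the ball.
The resulting graph still has size exponential in $R$, so it is cut by a set $C$ of $O(R)$ vertices.
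The tails carry nearly all of the volume and nearly all of them miss $C$, so $C$ has to separate tails from one another.
On the other hand, some thickened sphere of radius between $R$ and $2R$ contains only $O(1)$ vertices of $C$, and every tail crosses it.
As $R\to\infty$, these vertices subconverge to a finite set which disconnects $\partial G$, and Bowditch's theorem~\cite{Bow98} applies.

The plan of finding boundedly many points at each scale, passing to a limit and quoting Bowditch is that of~\cite{LL}.
The simplification lies in how the points are found.
In~\cite{LL} one cuts an annulus, constructs a large component in each unobstructed sector, glues these components and controls their overlaps, and then projects cuts from one sphere to another.
The volume comparisons needed for this rest on Coornaert's shadow lemma for Patterson--Sullivan measures~\cite{Coo}.
The tails replace all these steps, since measuring volume now amounts to counting tails.
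The only volume estimate we use is that balls grow at most exponentially.

Theorem~\ref{thm: main} also follows from a stronger statement, recently obtained in two independent works.

\begin{theoremA}[Hume--Mackay \cite{HM25}, Bensaid--Genevois--Tessera \cite{BGT}]\label{thm: power}
If a hyperbolic group $G$ is not Fuchsian and admits no splitting over a finite or virtually cyclic subgroup, then $\sep_G(n)\succeq n^\alpha$ for some $\alpha>0$.
\end{theoremA}

Hume and Mackay embed round trees, using the techniques by which Mackay~\cite{Mac} constructs Cantor families of quasi-arcs, and estimate their Poincar\'e constants.
Bensaid, Genevois and Tessera show that thickened spheres have exponentially large cuts.
They use Coornaert's growth estimates, a study of the distortion of spheres, and a theorem of Lazarovich--Margolis--Mj on minimal separators of $\partial G$.
In Section~\ref{section: B}, which is not needed for Theorem~\ref{thm: main}, we show that tails give a short proof of Theorem~\ref{thm: power} as well.
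The only further input is the annular linear connectivity of $\partial G$, from~\cite{Mac}.

Some of our steps have precedents.
Enlarging a set of vertices to a subgraph whose cuts must split that set is the idea behind the theorem of Dvo\v r\'ak--Norin on treewidth~\cite{DN}, although we do not use their result.
Paths in $\partial G$ are pushed into thickened spheres in both \cite{LL} and~\cite{BGT}.
The induction in Section~\ref{section: B} is modelled on the removal of ``islands of errors'', which goes back to G\'acs (see~\cite{DRS}), and its halving step is Ore's bound on dominating sets~\cite{Ore}.

\section{Proof of Theorem~\ref{thm: main}}\label{section: A}

An infinite finitely generated group which does not split over a finite subgroup is one-ended, by Stallings~\cite{Sta}.
So for both theorems we may, and from now on do, assume that the hyperbolic group $G$ is one-ended.
Like the earlier proofs, ours relies on the following description of the boundary.
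A \textbf{local cut point} is a point whose removal disconnects some connected open set.

\begin{theorem}\label{thm: boundary}
Let $G$ be a one-ended hyperbolic group.
\begin{enumerate}[label=(\roman*)]
\item The compact metrizable space $\partial G$ is infinite, connected and locally connected, hence locally path connected \cite{BM,Bow99,Swa}.
\item If $\partial G$ has a local cut point, then $G$ splits over a two-ended subgroup or $\partial G$ is a circle \cite[Theorem 6.2]{Bow98}. In the second case $G$ is a cocompact Fuchsian group \cite{Tuk,Gab,CJ}.
\end{enumerate}
\end{theorem}

We identify $G$ with one of its Cayley graphs, with metric $d$ and base vertex $o$.
We write $B(v,R)$ for the set of vertices at distance at most $R$ from $v$, and $B_R=B(o,R)$.
Fix an integer $\delta\ge1$ such that geodesic triangles are $\delta$-thin, in the tripod sense.
For each $\xi\in\partial G$ choose a geodesic ray from $o$ to $\xi$, and let $\xi(t)$ be its vertex at distance $t$ from $o$.
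Let $\rho$ be a visual metric on $\partial G$, scaled to have diameter $1$.
The closed $r$-neighbourhood of a set $F\subset\partial G$ is denoted $F^{+r}$.

\begin{fact}\label{fact: rays}
There are constants $a>1$ and $L>0$ such that, for all $t\in\mathbb N$ and $\xi\in\partial G$:
\begin{enumerate}[label=(\roman*)]
\item $d(\xi(t),\eta(t))\le\delta$ for all $\eta\in\partial G$ close enough to $\xi$;
\item if $d(\xi(t),\eta(t))\le2\delta$, then $\rho(\xi,\eta)\le La^{-t}$.
\end{enumerate}
\end{fact}

\begin{proof}
The Gromov product $s-\frac12d(\xi(s),\eta(s))$ is non-decreasing in $s$. Let $p\in[0,\infty]$ be its limit.
That $\rho$ is visual means that, for some $a>1$, the distance $\rho(\xi,\eta)$ equals $a^{-p}$ up to a uniformly bounded factor \cite[III.H.3]{BH}.
If $\eta$ is close to $\xi$ then $p>t$, and thinness gives (i).
In (ii) we have $p\ge t-\delta$.
\end{proof}

The tails will point towards the following sets.

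\begin{fact}\label{fact: points}
For each $N\ge1$ there is a set $W_N\subset\partial G$ of $N$ points, pairwise at least $1/N$ apart, such that
\[|W_N\cap F^{+\epsilon}|\le(2\epsilon N+1)|F|\]
for every finite $F\subset\partial G$ and every $\epsilon>0$.
\end{fact}

\begin{proof}
Let $\xi_0$ be one of two points realizing the diameter.
The function $\rho(\xi_0,\cdot)$ is $1$-Lipschitz, and maps $\partial G$ onto $[0,1]$ by connectedness.
Take one preimage of each of $\frac1N,\frac2N,\dots,1$.
The inequality holds because a ball of radius $\epsilon$ is mapped into an interval of length $2\epsilon$.
\end{proof}

The next lemma is the heart of the proof. It turns a cut in the graph into a cut of $W_N$ in the boundary, and divides its size by a factor of order $R$.

\begin{lemma}\label{lem: key}
Let $R,N\ge1$ be integers such that $r:=La^{-R}<1/N$, and put
\[m=\sep_G\big((N+1)|B_{2R+\delta}|\big).\]
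Then there is a set $F\subset\partial G$ with $|F|\le(2\delta+1)m/R$ such that every connected set $V\subset\partial G-F^{+r}$ satisfies
\[|V\cap W_N|\le\frac{N+1}2+m.\]
\end{lemma}

\begin{proof}
Let $M=|B_{2R+\delta}|$, and define the \textbf{tail} of $\xi\in W_N$ to be the path
\[T_\xi=\{\xi(s)\mid R\le s<R+M\}.\]
The tails are pairwise disjoint, by Fact~\ref{fact: rays}(ii) and because $r<1/N$.
Let $\Gamma$ be the subgraph induced on the union of $B_{2R+\delta}$ and the tails.
It has at most $(N+1)M$ vertices, so it is cut by a set $C$ with $|C|\le m$.

A given vertex $v$ satisfies $|d(o,v)-t|\le\delta$ for at most $2\delta+1$ integers $t$.
We can therefore fix an integer $t\in[R,2R)$ for which at most $(2\delta+1)m/R$ vertices of $C$ satisfy this inequality.
For each $v\in C$ which lies in $B(\eta(t),\delta)$ for some $\eta\in\partial G$, choose one such $\eta$.
Let $F$ be the set of chosen points, so that $|F|\le(2\delta+1)m/R$.

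Given a connected set $V\subset\partial G-F^{+r}$, consider the subgraph of $\Gamma$ induced on
\[Y=\bigcup_{\xi\in V}B(\xi(t),\delta)\subset B_{2R+\delta}.\]
It is connected, since by Fact~\ref{fact: rays}(i) the component of $Y$ containing $B(\xi(t),\delta)$ is a locally constant function of $\xi\in V$.
It also misses $C$.
Otherwise we would have $d(\xi(t),\eta(t))\le2\delta$ for some $\xi\in V$ and $\eta\in F$, and so $\rho(\xi,\eta)\le r$ by Fact~\ref{fact: rays}(ii).

Since $M\ge R$, the tail of each $\xi\in V\cap W_N$ contains the vertex $\xi(t)\in Y$.
At most $m$ tails meet $C$.
Hence at least $|V\cap W_N|-m$ tails lie in a single component of $\Gamma-C$.
As $C$ cuts $\Gamma$, this gives $(|V\cap W_N|-m)M\le\frac12(N+1)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\sep_G(n)\preceq\log(n)$.
By Theorem~\ref{thm: boundary}(ii) it is enough to find a local cut point in $\partial G$. Suppose that there is none.

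For large $R$, Lemma~\ref{lem: key} applies with $N=R^2$ and gives a set $F_R$.
Balls grow at most exponentially, so $m=O(R)$, and thus $|F_R|\le k$ for an integer $k\ge1$ independent of $R$.
Adding points to $F_R$ preserves the bound on $|V\cap W_N|$, so assume $|F_R|=k$.
By compactness of $(\partial G)^k$, a subsequence of the $F_R$ converges to a set $F$ of at most $k$ points.

Removing the points of $F$ one at a time shows that the open set $\partial G-F$ is connected, hence path connected.
Fix a point $\zeta$ in it, and for small $s>0$ let $V_s$ be the path component of $\zeta$ in $\partial G-F^{+s}$.
The sets $V_s$ are open and nested, and they cover $\partial G-F$.
So one of them, say $V$, contains the compact set of points at distance at least $\frac1{8k}$ from $F$.

As $V$ is at positive distance from $F$, and $r=La^{-R}\to0$, the set $V$ misses $F_R^{+r}$ for all large $R$ in the subsequence.
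For these $R$, Fact~\ref{fact: points} with $\epsilon=\frac1{8k}$ and Lemma~\ref{lem: key} give
\[\tfrac34R^2-k\le|V\cap W_{R^2}|\le\tfrac12R^2+O(R),\]
which is false when $R$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm: power}}\label{section: B}

Let $G$ be as in Theorem~\ref{thm: power}. By Theorem~\ref{thm: boundary}, $\partial G$ is connected and has no local cut point.
Mackay showed that such a boundary is annularly linearly connected \cite[proof of Corollary 1.2]{Mac}.
We use this in the following form.

\begin{fact}[\cite{Mac}]\label{fact: annuli}
There is $\lambda>1$ such that, for all $\eta\in\partial G$ and $r>0$, any two points at distance $\lambda r$ from $\eta$ are joined by a path in $\{\xi\mid r<\rho(\eta,\xi)<\lambda^2r\}$.
\end{fact}

Put $\Lambda=3\lambda^2$. The following lemma takes the place of the compactness argument above.

\begin{lemma}\label{lem: halving}
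Let $j\ge0$ be an integer, let $r>0$, and let $F\subset\partial G$ satisfy $|F|<2^j$.
Then any two points outside $F^{+\Lambda^jr}$ are joined by a path which misses $F^{+r}$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$ then $F$ is empty, and $\partial G$ is path connected.

Let $j\ge1$.
Call two distinct points of $F$ \emph{neighbours} if they are at most $2\lambda^2r$ apart, and let $E$ be the set of points of $F$ that have a neighbour.
Choose a maximal subset $E_1\subset E$ containing no pair of neighbours.
Each point of $E-E_1$ has a neighbour in $E_1$, and each point of $E_1$ has a neighbour in $E-E_1$.
So the smaller of these two sets has fewer than $2^{j-1}$ points, and its closed $\Lambda r$-neighbourhood contains $E^{+r}$.
The induction hypothesis, applied to this set and to the radius $\Lambda r$, joins the two given points by a path which misses $E^{+r}$.

Now treat the points $\eta\in F-E$ in turn.
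The ends of the path lie outside the closed ball of radius $\lambda r$ about $\eta$.
If the path meets this ball, replace the part between its first and last points in the ball by a path from Fact~\ref{fact: annuli}.
The whole path is then at distance more than $r$ from $\eta$.
Since $\eta$ has no neighbour, the inserted piece misses all of $F^{+r}$.
Thus the final path misses $F^{+r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: power}]
For large $R$, apply Lemma~\ref{lem: key} with $N=\lfloor\frac1{2r}\rfloor$, where $r=La^{-R}$.
We get a set $F$ with $|F|\le m$.
Choose $j$ with $m<2^j\le2m$, and put $\beta=\log_2\Lambda$, so that $\Lambda^j\le(2m)^\beta$.
By Lemma~\ref{lem: halving}, the points outside $F^{+\Lambda^jr}$ lie in one connected set $V\subset\partial G-F^{+r}$.
As $2rN\le1$, Fact~\ref{fact: points} and Lemma~\ref{lem: key} give
\[N-\big((2m)^\beta+1\big)m\le|V\cap W_N|\le\frac{N+1}2+m.\]
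Hence $m\ge c\,a^{R/(1+\beta)}$ for some $c>0$ independent of $R$.
There is an integer $b\ge2$ such that $(N+1)|B_{2R+\delta}|\le b^R$ for all large $R$, and therefore $\sep_G(b^R)\ge c\,a^{R/(1+\beta)}$.
Since $\sep_G$ is non-decreasing, the theorem follows with $\alpha=(\log_ba)/(1+\beta)$.
\end{proof}

\end{document}
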